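\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Loewner--Nirenberg problem for $Q$-curvature]{The Loewner--Nirenberg problem for $Q$-curvature in all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
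On an arbitrary compact Riemannian manifold with boundary, of even dimension $n \geq 4$, we construct infinitely many complete conformal metrics whose $Q$-curvature equals that of hyperbolic space. More generally, we show that a smooth function $f$ is the $Q$-curvature of a conformal metric comparable to a conformally compact one if and only if $(-1)^{n/2} f > 0$ on the boundary. No assumption is made on the spectrum of the GJMS operator or on the values of $f$ in the interior. The main tool is a family of bounded null functions of the GJMS operator with very many local maxima, whose heights can be adjusted independently.
\end{abstract}

\maketitle

\section{Introduction}

Let $n = 2m \geq 4$ and let $(\overline M, g)$ be a smooth, compact, connected Riemannian $n$-manifold with interior $M$ and nonempty boundary $\partial M$. Fix $\rho \in C^\infty(\overline M)$, positive in $M$ and equal to $\operatorname{dist}(\cdot, \partial M)$ near the boundary. In this paper we determine all $f \in C^\infty(\overline M)$ for which the problem
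\begin{equation}
\label{main eq}
P_g u + Q_g = f e^{nu} \quad \text{ in } M, \qquad u + \ln \rho \in L^\infty(M),
\end{equation}
has a smooth solution.

Here $P_g$ is the critical GJMS operator \cite{GJMS} and $Q_g$ is Branson's $Q$-curvature \cite{Branson}. The operator $P_g$ is formally self-adjoint, has leading part $(-\Delta_g)^m$ and annihilates constants. Under a conformal change $g_u = e^{2u} g$ one has
\begin{equation}
\label{covariance}
P_{g_u} = e^{-nu} P_g, \qquad Q_{g_u} = e^{-nu} (P_g u + Q_g).
\end{equation}
Thus \eqref{main eq} asks for a conformal metric of $Q$-curvature $f$ which is bi-Lipschitz to the conformally compact metric
\[ g_+ := \rho^{-2} g. \]
Such a metric is complete. The model solution is $u = -\ln x_1$ on a Euclidean half-space, that is, hyperbolic space, whose $Q$-curvature is $(-1)^m (n-1)!$.

\subsection{Overview of the problem}

For $n = 2$ and $f = -1$, problem \eqref{main eq} goes back to Bieberbach \cite{Bieberbach}. Its analogue for the scalar curvature is the Loewner--Nirenberg problem, which is solvable on every compact manifold with boundary.

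\begin{theoremA}[\cite{LoNi, AvMc, AnChFr}]
The interior of a compact Riemannian manifold with nonempty boundary, of dimension $n \geq 3$, carries a unique complete conformal metric $g_u$ of scalar curvature $-n(n-1)$. It satisfies $u + \ln \rho \to 0$ at the boundary.
\end{theoremA}

The proofs of Theorem A rely on the maximum principle, which is not available for $P_g$. On closed manifolds, metrics of constant $Q$-curvature have been obtained instead by variational and parabolic methods \cite{ChYa, Brendle, DjMa, Ndiaye}. These require that $\ker P_g$ consist of constants and that the total $Q$-curvature avoid certain values. For a solution to \eqref{main eq} with constant $f \neq 0$, the total $Q$-curvature is infinite.

The earlier existence results closest to \eqref{main eq} concern the fourth order $Q$-curvature, and they assume symmetry or closeness to an Einstein metric.

\begin{theoremB}[\cite{GrOuRe, Li}]
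For $n \geq 5$, the ball carries a continuum of complete radial conformal metrics with the fourth order $Q$-curvature of hyperbolic space.

For $n \geq 4$, an asymptotically hyperbolic metric sufficiently close to a smoothly compactified Poincar\'e--Einstein metric is conformal to infinitely many asymptotically hyperbolic metrics of constant fourth order $Q$-curvature.
\end{theoremB}

For operators of higher order, we mention the symmetry results on hyperbolic space in \cite{LiLuWa} and the study in \cite{DiLaSc} of radial solutions to $\Delta^m u = |u|^p$ which blow up on the boundary of a ball. We are not aware of a counterpart of Theorem A for general manifolds in the literature.

\subsection{Main results}

We show that the solvability of \eqref{main eq} depends only on the sign of $f$ on the boundary.

\begin{theorem}
\label{theorem main}
Let $n = 2m \geq 4$ and $f \in C^\infty(\overline M)$. Then \eqref{main eq} has a solution $u \in C^\infty(M)$ if and only if
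\begin{equation}
\label{sign condition}
(-1)^m f > 0 \qquad \text{ on } \partial M.
\end{equation}
In this case there are infinitely many solutions, and the corresponding metrics $g_u$ are complete and have bounded geometry.
\end{theorem}

For constant $f$, this solves the Loewner--Nirenberg problem for the critical $Q$-curvature.

\begin{corollary}
\label{corollary constant}
The interior of every compact connected Riemannian manifold with nonempty boundary, of dimension $n = 2m \geq 4$, carries infinitely many complete conformal metrics with $Q \equiv (-1)^m (n-1)!$.

In particular, on every smooth bounded domain $\Omega \subset \R^{2m}$, $m \geq 2$, the equation $\Delta^m u = e^{2mu}$ has infinitely many solutions with $u = -\ln \operatorname{dist}(\cdot, \partial \Omega) + O(1)$.
\end{corollary}

Theorem \ref{theorem main} is false for $n = 2$. Indeed, let $f \geq -1$ on the unit disc, with $f = -1$ near the boundary and $f \geq k > 0$ on $\{|x| \leq 1/2\}$. By the Ahlfors--Yau Schwarz lemma, a complete conformal metric of curvature $f$ dominates the Poincar\'e metric. By Bonnet's argument, the distance from $0$ to $\{|x| = 1/2\}$ in this metric is at most $\pi/\sqrt k$. For large $k$ this is impossible.

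The existence part of Theorem \ref{theorem main} follows from a more precise statement, which needs no regularity of $f$ at the boundary.

\begin{theorem}
\label{theorem existence}
Let $n = 2m \geq 4$ and let $f \in C^\infty(M) \cap L^\infty(M)$ satisfy
\[ \liminf_{x \to \partial M} (-1)^m f(x) > 0. \]
Then for every compact set $M_0 \subset M$ and every $k > 0$, problem \eqref{main eq} has a smooth solution with $u \leq -k$ on $M_0$.
\end{theorem}

Unlike in Theorem A, the function $u + \ln \rho$ which we construct has no limit at the boundary; see Remark \ref{remark oscillation}. We do not decide whether there is always an asymptotically hyperbolic solution as well.

Let us describe the proof. We look for a solution of the form
\[ u = -\ln \rho + \lambda \Theta + v, \qquad P_g \Theta = 0, \]
where $\Theta$ and $v$ are bounded and $\lambda$ is large. The factor $e^{n\lambda\Theta}$ acts as a weight which suppresses the nonlinearity away from the maxima of $\Theta$. On $\R^n$, the device of using a null function as a weight and fixing the mass by a normalization appears in \cite{ChCh, WeYe}, and for singular solutions in \cite{KoLa}. Concentration on the maximum set of a polyharmonic function is studied in \cite{AdRoSt, HyIuMa}.

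In our situation there are two competing requirements. For $v$ to be bounded, the nonlinearity must carry a definite mass per unit of $g_+$-volume. To control $v$ near a maximum of $\Theta$, the mass located there must be small. Hence $\Theta$ needs very many maxima per unit volume, all of nearly the same height.

We start from the function $t e^{1-t} \cos y^1$, which is biharmonic on the half-space $\{t > 0\}$, vanishes on its boundary, and attains its maximum on a set of dimension $n-2$. A small perturbation of frequency $J$ splits this set into about $J^{n-2}$ adjustable maxima per unit cell. We repeat this pattern at a geometric sequence of distances from $\partial M$. Since the perturbation has size $e^{-CJ}$, consecutive layers must be at $g_+$-distance of order $J$. The resulting density of maxima is of order $J^{n-3}$, which is large because $n \geq 4$.

Section \ref{section setting} contains the proof that \eqref{sign condition} is necessary and the statements of two linear propositions. From these we deduce Theorem \ref{theorem existence} in Section \ref{section existence}. The propositions are proved in Sections \ref{section kernel} and \ref{section peaks}.

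\section{The setting near the boundary}
\label{section setting}

\subsection{Notation}

We extend $g$ smoothly to the double $\widehat M$ of $\overline M$ and denote by $d$ the distance on $\widehat M$. Put $Y := \partial M$. For small $t_* > 0$, a neighborhood of $Y$ is identified with $(-4t_*, 4t_*) \times Y$ in such a way that
\[ g = \diff t^2 + h_t, \qquad h := h_0, \]
and $M$ corresponds to $t > 0$. We may assume that $\rho = t$ for $0 < t \leq 3t_*$ and $\rho \geq 3t_*$ elsewhere in $M$.

We write $d_+$, $\diff v_+$ and $B(x,R)$ for the distance, the volume element and the open balls of $g_+$. Set
\[ \cP := (-1)^m P_g, \qquad L := \rho^n \cP, \qquad q := (-1)^m Q_{g_+}, \qquad K := (-1)^m f. \]
By \eqref{covariance}, $u$ solves \eqref{main eq} if and only if $w = u + \ln \rho$ solves
\begin{equation}
\label{eq w}
L w + q = K e^{nw} \quad \text{ in } M, \qquad w \in L^\infty(M).
\end{equation}
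Since $\partial_t^n(-\ln t) = (n-1)!\, t^{-n}$, we have
\begin{equation}
\label{q asymptotics}
q = (n-1)! + O(\rho).
\end{equation}
The operator $L$ is symmetric with respect to $\diff v_+$, and $L1 = 0$.

On a unit ball centered at height $t = r$, in the rescaled coordinates $(t/r, y/r)$, both $g_+$ and $L$ are uniformly elliptic and have coefficients bounded in every $C^k$. Thus $g_+$ has bounded geometry, and interior estimates for $L$ hold uniformly on unit balls.

\subsection{Necessity of the sign condition}

\begin{lemma}
\label{lemma necessity}
If $K \in C(\overline M)$ and \eqref{eq w} has a smooth solution, then $K > 0$ on $Y$.
\end{lemma}

\begin{proof}
Suppose that $K(y_0) \leq 0$ for some $y_0 \in Y$. Since $w$ is bounded, \eqref{q asymptotics} gives $K e^{nw} - q \leq -1$ in a neighborhood of $y_0$. Let $0 \leq \zeta \in C^\infty(\overline M)$ be supported in this neighborhood and in $\{t < t_*\}$, with $\zeta(y_0) = 1$. Let $\eta \geq 0$ be smooth, with $\eta = 0$ on $[0,1]$ and $\eta = 1$ on $[2,\infty)$. Testing \eqref{eq w} with $\phi_\delta = t^{n-1} \eta(t/\delta) \zeta$ gives
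\[ \int_M (K e^{nw} - q)\, \eta(t/\delta)\, \zeta \, \frac{\diff v_g}{t} = \int_M w \, \cP \phi_\delta \diff v_g. \]
As $\delta \to 0$, the left side tends to $-\infty$. The right side stays bounded, because $|\cP \phi_\delta| \leq C + C \delta^{-1} 1_{\{t \leq 2\delta\}}$. This is a contradiction.
\end{proof}

\subsection{Two linear propositions}

The first proposition provides bounded solutions to $Lv = F$. The proof of Lemma \ref{lemma necessity} shows that some cancellation of $F$ against the weight $\rho^{n-1}$ is needed. We abbreviate
\[ \Lambda(x,z) := \ln_+ \frac{1}{d_+(x,z)}, \]
and let $\kappa \neq 0$ be the constant with $\Delta^m (\kappa \ln |x|) = \delta_0$ on $\R^n$.

\begin{proposition}
\label{proposition kernel}
There is a measurable kernel $\Gamma$ on $M \times M$ with
\[ \int_M \Gamma(x,z) L\phi(x) \diff v_+(x) = \phi(z) \qquad \text{ for all } \phi \in C^\infty_c(M), \ z \in M, \]
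such that, with $TF(x) := \int_M \Gamma(x,z) F(z) \diff v_+(z)$, the following holds.
\begin{enumerate}
\item[(a)] $\displaystyle \sup_{x \in M} \int_M |\Gamma(x,z)| \rho(z)^{1/2} \diff v_+(z) < \infty$.
\item[(b)] Let $\beta, R > 0$ and let $x_j \in \{\rho \leq t_*\}$ be points at mutual $g_+$-distance at least $\beta$. Then there are functions $W_j \geq 0$ with $\sup_M \sum_j W_j < \infty$ such that
\[ \Big| TH(x) + \kappa \int_M \Lambda(x,z) H(z) \diff v_+(z) \Big| \leq W_j(x) \int_M |H| \diff v_+ \]
for every bounded $H$ which vanishes outside $B(x_j,R) \cap \{\rho \leq t_*\}$ and satisfies $\int_M \rho^{n-1} H \diff v_+ = 0$.
\end{enumerate}
\end{proposition}

By (a) and Fubini's theorem, $TF$ is bounded and $LTF = F$ whenever $\rho^{-1/2} F$ is bounded. A bounded distributional solution to $Lv = F$ with bounded $F$ has a $C^1$ representative, with which we always identify it.

The second proposition provides the null functions. Part (a) expresses that their maxima have large density.

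\begin{proposition}
\label{proposition peaks}
Let $0 < \delta < t_*$. There are numbers $r_0, \beta, \eps, b_* \in (0,\delta)$ and $R, C_* \geq 1$, and a countable family of points $(x_j)_{j \in I}$ at mutual $g_+$-distance at least $10\beta$, such that
\[ B_j := B(x_j, \beta) \subset \cA := \{0 < \rho \leq r_0\} \]
and such that, with $\rho_j := \rho(x_j)$ and $B := \bigcup_j B_j$, the following holds.
\begin{enumerate}
\item[(a)] There are measurable functions $\omega_j \geq 0$, vanishing outside $B(x_j,R)$, with
\[ \sum_j \omega_j = 1_{\cA} \qquad \text{ and } \qquad b_* \leq \int_M (\rho/\rho_j)^{n-1} \omega_j \diff v_+ \leq \delta. \]
\item[(b)] For every $c \in [1,3]^I$ there is $\Theta_c \in C^\infty(M)$ with $L \Theta_c = 0$ and $|\Theta_c| + |\nabla \Theta_c|_{g_+} \leq C_*$ such that
\begin{equation}
\label{Theta outside}
\Theta_c \leq -\eps \qquad \text{ on } M \setminus B
\end{equation}
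and
\begin{equation}
\label{Theta heights}
\eps \big(c_j - \tfrac52\big) \leq \sup_{B_j} \Theta_c \leq \eps \big(c_j - \tfrac32\big) \qquad \text{ for all } j \in I.
\end{equation}
The map $c \mapsto \Theta_c$ is continuous from the product topology to the topology of locally uniform convergence.
\end{enumerate}
\end{proposition}

\section{Proof of Theorems \ref{theorem main} and \ref{theorem existence}}
\label{section existence}

We determine the heights $c_j$ and the correction $v$ together, by a single fixed point argument.

\begin{proof}[Proof of Theorem \ref{theorem existence}]
\textit{Step 1. The fixed point map.}
Choose $\delta \in (0,t_*)$ so small that $\rho > \delta$ on $M_0$, that $\inf K > 0$ and $|q - (n-1)!| \leq 1$ on $\{\rho \leq \delta\}$, and that
\begin{equation}
\label{delta choice}
e^{(n-1)\delta} \leq 2, \qquad 24 \, (n-1)! \, |\kappa| \, \delta \leq 1.
\end{equation}
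Apply Proposition \ref{proposition peaks} with this $\delta$. In the rest of the proof $\lambda$ is a large number. Constants may depend on all the objects just fixed, but not on $\lambda$, $j$, or the pair $(c,v)$ below.

We equip $\R^I$ with the product topology and $C(M)$ with the topology of locally uniform convergence, and consider the closed convex set
\[ \mathcal X := [1,3]^I \times \{ v \in C(M) \, : \, |v| \leq \ln \lambda \}. \]
For $(c,v) \in \mathcal X$ put
\[ w := \lambda \Theta_c + v, \qquad F := q - 1_{M \setminus B} \, K e^{nw}. \]
By \eqref{Theta outside},
\begin{equation}
\label{w outside}
w \leq -\eps \lambda + \ln \lambda \qquad \text{ on } M \setminus B.
\end{equation}
Hence $|F - q| \leq 1$ for large $\lambda$, and $1 \leq F \leq 2(n-1)!$ on $\cA$. Define
\[ a_j := \int_{B_j} (\rho/\rho_j)^{n-1} K e^{nw} \diff v_+, \qquad b_j := \int_M (\rho/\rho_j)^{n-1} \omega_j F \diff v_+. \]
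Then $a_j > 0$, and Proposition \ref{proposition peaks}(a) and \eqref{delta choice} give
\begin{equation}
\label{bj bounds}
b_* \leq b_j \leq \frac{1}{12 |\kappa|}.
\end{equation}
We normalize the nonlinearity on each ball by setting
\[ \nu_j := \frac{b_j}{a_j} 1_{B_j} K e^{nw}, \qquad H_j := \nu_j - \omega_j F, \]
so that $\int_M \rho^{n-1} H_j \diff v_+ = 0$. Finally, define $\mathcal S(c,v) := (c',v')$ by
\begin{equation}
\label{S definition}
c_j' := c_j - \frac{1}{n \eps \lambda} \ln \frac{a_j}{b_j}, \qquad v' := - T(1_{M \setminus \cA} F) + \sum_j T H_j.
\end{equation}

\textit{Step 2. $\mathcal S$ maps $\mathcal X$ into itself.}
Let $\vartheta_j := \sup_{B_j} \Theta_c$. If $\lambda \geq 1/\beta$, the ball $B_j$ contains a ball of radius $1/(2\lambda)$ lying within distance $1/\lambda$ of a maximum point of $\Theta_c$ on $\overline{B_j}$. On this smaller ball, $\lambda \Theta_c \geq \lambda \vartheta_j - C_*$. Since $\lambda^{-n} \leq e^{nv} \leq \lambda^n$, we obtain
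\begin{equation}
\label{aj bounds}
C^{-1} \lambda^{-2n} e^{n \lambda \vartheta_j} \leq a_j \leq C \lambda^n e^{n \lambda \vartheta_j}.
\end{equation}
Together with \eqref{bj bounds}, this yields
\[ c_j' = c_j - \frac{\vartheta_j}{\eps} + O\Big(\frac{\ln \lambda}{\lambda}\Big). \]
By \eqref{Theta heights}, $c_j - \vartheta_j/\eps \in [\frac32, \frac52]$. Thus $c' \in [1,3]^I$ for large $\lambda$.

We turn to $v'$. On $B_j$ we have $\rho/\rho_j \geq e^{-\beta}$. So \eqref{delta choice}, \eqref{bj bounds} and \eqref{aj bounds} give
\begin{equation}
\label{nu bounds}
\int_M \nu_j \diff v_+ \leq 2 b_j \leq \frac{1}{6|\kappa|}, \qquad 0 \leq \nu_j \leq C \lambda^{3n}.
\end{equation}
In particular $\int_M |H_j| \diff v_+ \leq C$. By Proposition \ref{proposition kernel}, the series in \eqref{S definition} converges pointwise with uniformly bounded partial sums. Hence
\begin{equation}
\label{v' equation}
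L v' = \sum_j \nu_j - F,
\end{equation}
and the same proposition gives
\[ |v'(x)| \leq C + |\kappa| \sum_j \int_M \Lambda(x,z) \nu_j(z) \diff v_+(z). \]
For given $x$, the number of nonzero terms in this sum is bounded. At most one ball $B_j$ is within distance $3\beta$ of $x$, and the other terms add up to at most $C$. For the remaining term we use
\[ \Lambda \leq 3 \ln \lambda + \ln_+ \frac{\lambda^{-3}}{d_+}, \qquad \int_M \ln_+ \frac{\lambda^{-3}}{d_+(x,z)} \diff v_+(z) \leq C \lambda^{-3n}. \]
With both bounds in \eqref{nu bounds}, we arrive at
\[ |v'| \leq C + \tfrac12 \ln \lambda \leq \ln \lambda \]
for large $\lambda$. We now fix any such $\lambda$.

\textit{Step 3. Compactness and continuity.}
The right side of \eqref{v' equation} is bounded uniformly on $\mathcal X$. By interior $L^p$ estimates, so is $|\nabla v'|_{g_+}$. Hence $\mathcal S(\mathcal X)$ is relatively compact.

Let $(c^k, v^k) \to (c,v)$ in $\mathcal X$. Then $w^k \to w$ locally uniformly. For each $j$ it follows that $a_j^k \to a_j$, $b_j^k \to b_j$ and $H_j^k \to H_j$ uniformly. Thus $(c^k)' \to c'$, and each term in the definition of $(v^k)'$ converges pointwise. For fixed $x$, Proposition \ref{proposition kernel}(b) gives $|TH_j^k(x)| \leq C W_j(x)$ for all $k$ and all $j$ outside a fixed finite set. By dominated convergence and the gradient bound, $(v^k)' \to v'$ locally uniformly. So $\mathcal S$ is continuous.

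\textit{Step 4. Conclusion.}
By the Schauder--Tychonoff theorem, $\mathcal S$ has a fixed point $(c,v)$. From $c' = c$ we get $a_j = b_j$ for all $j$, that is, $\sum_j \nu_j = 1_B K e^{nw}$. From $v' = v$, $L\Theta_c = 0$ and \eqref{v' equation} we then get
\[ L w = 1_B K e^{nw} - F = K e^{nw} - q. \]
The function $w$ is bounded, and therefore smooth by elliptic regularity. Since $M_0 \cap B = \emptyset$, estimate \eqref{w outside} shows that $u = w - \ln \rho$ is as negative as we wish on $M_0$ if $\lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
Condition \eqref{sign condition} is necessary by Lemma \ref{lemma necessity}. If it holds, Theorem \ref{theorem existence} provides infinitely many solutions. All $g_+$-covariant derivatives of $K$ and $q$ are bounded, so by interior estimates the same is true for any solution $w$ to \eqref{eq w}. Hence $g_u = e^{2w} g_+$ is complete and has bounded geometry.
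\end{proof}

Corollary \ref{corollary constant} follows by taking $f = (-1)^m (n-1)!$ and $f = (-1)^m$, respectively.

\begin{remark}
\label{remark oscillation}
At the fixed point we have $a_j \geq b_*$, so $\sup_{B_j} w \geq -C$ with $C$ independent of $\lambda$. Both $B$ and its complement accumulate at every boundary point. In view of \eqref{w outside}, for large $\lambda$ the function $w$ has a limit at no point of $\partial M$.
\end{remark}

\section{Proof of Proposition \ref{proposition kernel}}
\label{section kernel}

The kernel $\Gamma$ is obtained by the method of images. From a fundamental solution with pole at $z$ we subtract a multipole at the reflected point. We choose it so that the difference nearly vanishes on the boundary and also decays as $|x - z|^{1-n}$.

\subsection{A fundamental solution}

To avoid any hypothesis on $\ker P_g$, we need weak unique continuation. This property of GJMS operators is discussed, and verified in several cases, in \cite{HuPePr}. We include a proof for the critical operator of an arbitrary smooth metric.

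\begin{lemma}
\label{lemma ucp}
If $P_g u = 0$ on $\widehat M$ and $u$ vanishes on a nonempty open set, then $u \equiv 0$.
\end{lemma}

\begin{proof}
We use the description of $P_g$ in \cite{GrZw}. Let $s^{-2}(\diff s^2 + g_s)$ be a formal Poincar\'e metric with $g_0 = g$, where $g_s$ is even in $s$. Its Laplacian is
\[ s^2 \partial_s^2 + (1-n) s \partial_s + \tfrac12 s^2 \operatorname{tr}(g_s^{-1} \partial_s g_s) \partial_s + s^2 \Delta_{g_s}. \]
There are unique functions $u_0 = u, u_1, \dots, u_{m-1}$ such that the Laplacian of $\sum_{j} u_j s^{2j}$ is $O(s^n)$. They are obtained by applying differential operators to $u$, and the coefficient of $s^n$ in this Laplacian is a nonzero multiple of $P_g u$. If $P_g u = 0$, the vanishing of the coefficient of $s^{2j+2}$ therefore gives, with $u_m := 0$,
\begin{equation}
\label{system}
|\Delta_g u_j| \leq C \Big( |u_{j+1}| + |u_j| + \sum_{i < j} \big(|u_i| + |\nabla u_i| + |\nabla^2 u_i|\big) \Big), \qquad 0 \leq j < m.
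\end{equation}

Suppose that $u \not\equiv 0$. Touching $\supp u$ from outside by a small ball, we find $x_0 \in \supp u$ and a smooth function $\psi$ near $x_0$ with $\psi(x_0) = 0$, $\diff \psi(x_0) \neq 0$ and $\psi < 0$ on $\supp u \setminus \{x_0\}$. Let $\phi = e^{\gamma \psi}$ with $\gamma$ large. For smooth $v$ supported in a small neighborhood of $x_0$ and all large $\tau$,
\[ \tau^{3/2} \|e^{\tau \phi} v\|_2 + \tau^{1/2} \|e^{\tau \phi} \nabla v\|_2 + \tau^{-1/2} \|e^{\tau \phi} \nabla^2 v\|_2 \leq C \|e^{\tau \phi} \Delta_g v\|_2. \]
The bound on the first two terms is the classical Carleman estimate, see \cite[Section 3]{LeLe}. The bound on the third follows from it by applying the elliptic $H^2$ estimate to $e^{\tau\phi} v$.

Let $\zeta$ be a cutoff function supported in this neighborhood and equal to $1$ near $x_0$. Then $\phi \leq 1 - \alpha$ on $\supp \nabla \zeta \cap \supp u$ for some $\alpha > 0$. Put $N_j := \tau^{-j} \|e^{\tau \phi} \Delta_g (\zeta u_j)\|_2$. By \eqref{system} and the Carleman estimate,
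\[ N_j \leq C \tau^{-1/2} N_{j+1} + C \tau^{-3/2} N_j + C \sum_{i<j} \tau^{\frac12 + i - j} N_i + C e^{\tau(1-\alpha)}. \]
All powers of $\tau$ here are negative. Summing over $j$, we get $N_0 \leq C e^{\tau(1-\alpha)}$ for large $\tau$, and hence $\|e^{\tau\phi} \zeta u\|_2 \leq C e^{\tau(1-\alpha)}$. Since $\phi(x_0) = 1$, letting $\tau \to \infty$ shows that $u$ vanishes near $x_0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma G}
There is a function $G$ on $\widehat M \times \widehat M$, smooth off the diagonal, such that
\begin{equation}
\label{G fundamental}
\int_M G(x,z) \cP \phi(x) \diff v_g(x) = \phi(z) \qquad \text{ for all } \phi \in C_c^\infty(M), \ z \in \widehat M.
\end{equation}
There is $d_0 > 0$ such that, for all $k \geq 1$ and with derivatives taken in both variables,
\begin{equation}
\label{G estimates}
|\nabla^k G| \leq C_k d^{-k}, \qquad \text{ and } \qquad |\nabla^k (G - \kappa \ln d)| \leq C_k d^{\frac12 - k} \quad \text{ if } d < d_0.
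\end{equation}
\end{lemma}

\begin{proof}
Let $(e_l)$ be an orthonormal basis of the finite-dimensional kernel of $\cP$ on $\widehat M$, and let $G_0$ be the kernel of the generalized inverse, so that $\cP G_0(\cdot,z) = \delta_z - \sum_l e_l(z) e_l$. By Lemma \ref{lemma ucp}, the $e_l$ are linearly independent on $\widehat M \setminus \overline M$. Hence there are $\phi_l \in C^\infty_c(\widehat M \setminus \overline M)$ with $\int \phi_l e_{l'} \diff v_g = \delta_{ll'}$, and we can solve $\cP v_l = e_l - \phi_l$ on $\widehat M$. Then
\[ G(x,z) := G_0(x,z) + \sum_l v_l(x) e_l(z) \]
satisfies \eqref{G fundamental}.

The function $G$ is the kernel of a classical pseudodifferential operator of order $-n$. So is $\kappa \ln d$, cut off near the diagonal, and the two operators have the same principal symbol. Their difference thus has order $-n-1$, and a fortiori order $-n-\frac12$. Now \eqref{G estimates} follows from the standard kernel estimates \cite[Chapter VI, \S 4]{Stein}.
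\end{proof}

In particular, $G - \kappa \ln d$ is bounded for $d < d_0$. We take $d_0$ so small that the ball of radius $d_0$ about any $y \in Y$ lies in the chart given by $t$ and normal coordinates of $h$ at $y$. We may assume from the start that $10 t_* \leq d_0$.

\subsection{The choice of the multipole}

For $(\tau,\eta) \in \R \times \R^{n-1}$ let $\ell(\tau,\eta) := \frac12 \ln(\tau^2 + |\eta|^2)$. In polynomials and power series in two variables $(\sigma, \mu)$, we give $\sigma$ degree $1$ and $\mu$ degree $2$.

\begin{lemma}
\label{lemma polynomial}
There is a real polynomial $p(\sigma,\mu)$ such that $e^{2\sigma} - p$ contains only terms of degree at least $n-1$, and
\begin{equation}
\label{p trace}
\big[ p(\partial_\tau, \Delta_\eta) \ell \big](-1,\eta) = \ell(1,\eta) \qquad \text{ for all } \eta \in \R^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the space of polynomials $p$ such that $p(\partial_\tau,\Delta_\eta) \ell$ vanishes on $\{\tau = -1\}$. It is invariant under multiplication by $\mu$, and \eqref{p trace} says that $p \in 1 + \mathcal Z$.

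The function $V = (\tau^2 + |\eta|^2)^{-1}$ satisfies $\tau V = \partial_\tau \ell$ and $(n-2) V = (\partial_\tau^2 + \Delta_\eta) \ell$. Hence $(\tau + 1) \partial_\tau^k V = p_k(\partial_\tau,\Delta_\eta) \ell$ for $k \geq 0$, where
\[ p_k := \sigma^{k+1} + \frac{(\sigma^k - k \sigma^{k-1})(\sigma^2 + \mu)}{n-2}. \]
Thus $p_k \in \mathcal Z$. The part of $p_k$ of lowest degree is
\[ \Big(1 - \frac{k}{n-2}\Big) \sigma^{k+1} - \frac{k}{n-2} \sigma^{k-1} \mu, \]
and the first coefficient is nonzero for $k \leq n-3$.

We argue by induction, starting from $p = 1$. Suppose that $p \in 1 + \mathcal Z$ and that $e^{2\sigma} - p$ has no terms of degree less than $k$, where $1 \leq k \leq n-2$. Adding to $p$ suitable multiples of $\mu^l p_{k-2l-1}$ for $l = 0, 1, \dots$ in this order, we remove all monomials of degree $k$ which contain $\sigma$. If $k$ is odd, nothing of degree $k$ remains. If $k$ is even, a term $\alpha \mu^{k/2}$ may remain. Then Taylor's formula in $\tau$ gives, as $|\eta| \to \infty$,
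\[ 0 = \ell(1,\eta) - \big[ p(\partial_\tau, \Delta_\eta) \ell \big](-1,\eta) = \alpha \, \Delta^{k/2} \ln |\eta| + O(|\eta|^{-k-1}). \]
On $\R^{n-1}$ we have $\Delta \ln|\eta| = (n-3)|\eta|^{-2}$ and $\Delta |\eta|^{-2l} = 2l(2l+3-n)|\eta|^{-2l-2}$. Since $n$ is even, $\Delta^{k/2} \ln |\eta|$ is a nonzero multiple of $|\eta|^{-k}$. Therefore $\alpha = 0$, which completes the induction.
\end{proof}

\subsection{Estimates on the corrected kernel}

Let $p$ be as in Lemma \ref{lemma polynomial}, and note that $p(0,0) = 1$. For $z = (r,\eta)$ with $0 < r \leq t_*$ put $\bar z := (-r,\eta)$ and
\begin{equation}
\label{Gamma definition}
\Gamma(x,z) := G(x,z) - \big[ p(r \partial_t, r^2 \Delta_h) G(x, \cdot) \big](\bar z), \qquad x \in \overline M.
\end{equation}
Here $r$ is held fixed, so that $r\partial_t$ and $r^2\Delta_h$ commute. For $\rho(z) > t_*$ put $\Gamma(x,z) := G(x,z)$. Since $\bar z \notin \overline M$ and $L\phi \diff v_+ = \cP \phi \diff v_g$, the first identity of Proposition \ref{proposition kernel} follows from \eqref{G fundamental}.

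We write
\[ \Gamma_0 := \Gamma + \kappa \Lambda, \qquad r = \rho(z), \qquad D = D(x,z) := r + d(x,z). \]

\begin{lemma}
\label{lemma Gamma}
For all $x, z \in M$,
\begin{equation}
\label{Gamma size}
|\Gamma_0(x,z)| \leq C (r/D)^{n-1}.
\end{equation}
Let $r \leq t_*$. There is a function $G'(x,z')$, with $|G'| \leq C d^{1-n}$ and $|\nabla_{z'} G'| \leq C d^{-n}$, such that
\begin{equation}
\label{Gamma far}
\Gamma_0(x,z) = r^{n-1} G'(x,\bar z) + O\big( (r/D)^n \big) \qquad \text{ if } d(x,z) \geq 4r.
\end{equation}
Moreover,
\begin{equation}
\label{Gamma trace}
|\Gamma_0(x,z)| \leq C \big( r^{1/2} + \rho(x)/r \big) \qquad \text{ if } \rho(x) \leq r/3.
\end{equation}
\end{lemma}

\begin{proof}
For $r > t_*$, estimate \eqref{Gamma size} says that $G + \kappa\Lambda$ is bounded, which follows from Lemma \ref{lemma G}. Let $r \leq t_*$. Then $d(x,\bar z) \geq r$, so $d(x,\bar z)$ is comparable to $D$. Note also that $\Lambda(x,z) = 0$ in the situations of \eqref{Gamma far} and \eqref{Gamma trace}.

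\textit{Step 1. The near and far regions.}
By \eqref{G estimates}, a monomial of $p$ of degree $k \geq 1$ contributes $O((r/D)^k)$ to \eqref{Gamma definition}. If $d(x,z) \leq 4r$, it follows that
\[ \Gamma(x,z) = \kappa \ln \frac{d(x,z)}{d(x,\bar z)} + O(1) = -\kappa \Lambda(x,z) + O(1). \]
If $d(x,z) \geq 4r$, the normal segment from $\bar z$ to $z$, which has length $2r$, stays at distance comparable to $D$ from $x$. We expand $G(x,\cdot)$ along this segment to order $n-1$. By Lemma \ref{lemma polynomial}, all terms of degree less than $n-1$ cancel. This gives \eqref{Gamma far} with $G'(x,\cdot) = p'(\partial_t,\Delta_h) G(x,\cdot)$, where $p'$ is the part of $e^{2\sigma} - p$ of degree $n-1$. The two cases together prove \eqref{Gamma size}.

\textit{Step 2. The boundary values.}
On $\{0 \leq \rho(x) \leq r/3\}$ we have $|\nabla_x \Gamma| \leq C/r$ by \eqref{G estimates}. So it suffices to show that $|\Gamma(x,z)| \leq C r^{1/2}$ for $x \in Y$. If $d(x,z) \geq d_0/2$, this follows from the expansion in Step 1.

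Otherwise we use the coordinates $Z = (\tau,\eta)$ given by $t$ and normal coordinates of $h$ at $x$. The function $d(x,Z)^2$ is smooth and equals $|Z|^2 + O(|Z|^3)$. Hence, uniformly in $x \in Y$,
\[ G(x,Z) = \kappa \ell(Z) + G_1(Z), \qquad |\nabla^k G_1(Z)| \leq C_k |Z|^{\frac12 - k} \quad \text{ for } k \geq 1. \]
We have $|G_1(z) - G_1(\bar z)| \leq C \int_{-r}^r |\tau|^{-1/2} \diff \tau \leq C r^{1/2}$. Since $|\bar z| \geq r$, each nonconstant monomial of $p$ applied to $G_1$ also contributes $O(r^{1/2})$.

Next, the top order coefficients of $\Delta_h^l - \Delta_\eta^l$ are $O(|\eta|)$, its other coefficients are bounded, and it annihilates constants. Replacing $\Delta_h$ by $\Delta_\eta$ in a monomial of degree $k$ applied to $\ell$ therefore causes an error $O(r^k |\bar z|^{1-k}) = O(r)$. What remains is $\kappa$ times
\[ \ell(r,\eta) - \big[ p(r\partial_\tau, r^2 \Delta_\eta) \ell \big](-r,\eta). \]
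This vanishes by \eqref{p trace} and scaling, because $p(0,0) = 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition kernel}]
Let $z = (r,\eta)$ with $r \leq 3t_*$. We have $D \geq C^{-1}(r + \rho(x))$, and for fixed $x$ and $r$ the set of $\eta \in Y$ with $D \leq s$ has measure at most $C s^{n-1}$. Consequently
\begin{equation}
\label{D integrals}
\int_Y D^{1-n} \diff v_h(\eta) \leq C (1 + |\ln r|), \qquad \int_Y D^{\frac12-n} \diff v_h(\eta) \leq C (r + \rho(x))^{-1/2}.
\end{equation}
In the collar, $\diff v_+$ is comparable to $r^{-n} \diff r \diff v_h$. Part (a) follows from \eqref{Gamma size}, the first bound in \eqref{D integrals}, and $\sup_x \int_M \Lambda(x,z) \diff v_+(z) < \infty$.

For part (b), write $r = \rho(x_j)$ and $D = D(x,x_j)$. If $H(z) \neq 0$, then $\rho(z)$ is comparable to $r$ and $d(z,x_j) \leq Cr$, with constants now depending on $R$. We claim that
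\begin{equation}
\label{atom}
\Big| \int_M \Gamma_0(x,z) H(z) \diff v_+(z) \Big| \leq C \min \Big\{ \Big(\frac rD\Big)^n, \ r^{1/2} + \min\Big\{1, \frac{\rho(x)}{r}\Big\} \Big\} \int_M |H| \diff v_+.
\end{equation}
If $D/r$ exceeds a large constant, then \eqref{Gamma far} and the bound on $\nabla G'$ give
\[ \Gamma_0(x,z) = \rho(z)^{n-1} G'(x,\bar x_j) + O\big((r/D)^n\big), \]
and the first term integrates to zero against $H$. For bounded $D/r$ we use \eqref{Gamma size}. This proves the first bound in \eqref{atom}. The second follows from \eqref{Gamma trace} if $\rho(x)/r$ is below a small constant, and from \eqref{Gamma size} otherwise.

By taking a geometric mean, we bound the minimum in \eqref{atom} by $W(x,x_j)$, where
\[ W(x,z) := \Big( \frac{\rho(z)}{D(x,z)} \Big)^{n - \frac12} \Big( \rho(z)^{1/2} + \min\Big\{1, \frac{\rho(x)}{\rho(z)}\Big\} \Big)^{\frac{1}{2n}}. \]
The function $W(x,\cdot)$ varies by at most a bounded factor on $B(x_j,1)$. Since the $x_j$ are separated, the second bound in \eqref{D integrals} gives
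\begin{align*}
\sum_j W(x,x_j) &\leq C \int_{\{\rho \leq 3t_*\}} W(x,z) \diff v_+(z) \\
&\leq C \int_0^{3t_*} \Big( \frac{r}{r + \rho(x)} \Big)^{1/2} \Big( r^{\frac{1}{4n}} + \min\Big\{1, \frac{\rho(x)}{r}\Big\}^{\frac{1}{2n}} \Big) \frac{\diff r}{r}.
\end{align*}
Splitting the last integral at $r = \rho(x)$, we see that it is bounded uniformly in $x$. Thus (b) holds with $W_j = C W(\cdot,x_j)$.
\end{proof}

\section{Proof of Proposition \ref{proposition peaks}}
\label{section peaks}

The construction depends on a large integer $J$, a ratio $\theta \in (0,\frac13]$ and a small height $r_0$, which will be chosen in this order. Unless stated otherwise, constants in this section are independent of all three.

\subsection{The points $x_j$ and their density}

Near each point of $Y$ there are coordinates $y^1, \dots, y^{n-1}$ with
\begin{equation}
\label{eikonal}
|\diff y^1|_h = 1;
\end{equation}
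it suffices to take for $y^1$ the signed distance to a piece of hypersurface. We fix open coordinate cubes $U_1, \dots, U_A$, each relatively compact in such a chart, and closed coordinate cubes $S_a \subset U_a$ which cover $Y$. We also fix cutoff functions $\zeta_a \in C^\infty_c([0,t_*) \times U_a)$ with $0 \leq \zeta_a \leq 1$ and $\zeta_a = 1$ on $[0,t_*/2] \times S_a$. We assume that $r_0 \leq t_*/2$ and that $2\pi r_0$ is smaller than the side of every $S_a$.

For $i \geq 1$ put $r_i := r_0 \theta^i$, and let $a(i) \in \{1, \dots, A\}$ be congruent to $i$ modulo $A$. The points $x_j = (r_i, y_j)$, $j \in I_i$, of the $i$-th layer are those for which
\[ y_j \in S_{a(i)} \cap \Big( 2\pi r_i \Z \times \big( \tfrac{r_i}{J} \Z \big)^{n-2} \Big) \]
in the coordinates of $U_{a(i)}$. Let $I$ be the disjoint union of the $I_i$.

Points of the same layer are at $g_+$-distance at least $1/(CJ)$, and points of different layers are at distance at least $1$. Hence there is a constant $\beta_0 \in (0,1)$ such that all mutual distances are at least $10\beta$, where
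\[ \beta := \beta_0/J. \]
Since $e^\beta r_1 < r_0$, the balls $B_j = B(x_j,\beta)$ lie in $\cA$.

\begin{lemma}
\label{lemma partition}
There are measurable functions $\omega_j \geq 0$, vanishing outside $B(x_j,R)$ for some $R = R(\theta)$, such that $\sum_j \omega_j = 1_{\cA}$ and
\[ \frac{\ln(1/\theta)}{C J^{n-2}} \leq \int_M (\rho/\rho_j)^{n-1} \omega_j \diff v_+ \leq \frac{C \ln(1/\theta)}{J^{n-2}}. \]
\end{lemma}

\begin{proof}
Every $y \in S_{a(i)}$ lies in a closed cube of side $2\pi r_i$ contained in $S_{a(i)}$. Hence, for a suitable constant $C_0$, at least $J^{n-2}$ indices $j \in I_i$ satisfy $d_h(y,y_j) \leq C_0 r_i$. For every $y \in Y$, at most $C J^{n-2}$ indices in $I_i$ do so.

For $j \in I_i$, let $k \geq 0$ be given by $kA < i \leq (k+1)A$, and put
\[ V_j := \{ (t,y) \, : \, r_{(k+1)A} < t \leq r_{kA}, \ d_h(y,y_j) \leq C_0 r_i \}. \]
This set is contained in a ball $B(x_j, R(\theta))$. Each block of $A$ consecutive layers uses every chart. Therefore $N := \sum_j 1_{V_j}$ satisfies $J^{n-2} \leq N \leq C J^{n-2}$ on $\cA$. We set $\omega_j := 1/N$ on $V_j$ and $\omega_j := 0$ elsewhere. It remains to note that
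\[ \int_{V_j} (\rho/\rho_j)^{n-1} \diff v_+ = r_i^{1-n} \int_{V_j} \frac{\diff t}{t} \diff v_{h_t} \]
is comparable to $\ln(1/\theta)$.
\end{proof}

\subsection{Approximate null functions}

Let $\varphi(s) := s e^{1-s}$. Elementary calculus gives $\varphi(1) = 1$ and
\begin{equation}
\label{varphi}
0 \leq \varphi(s) \leq 1 - \tfrac14 \min\{1, |s-1|\}^2, \qquad \varphi(s) \leq C \min\{s, s^{-1}\}, \qquad s > 0.
\end{equation}
In the chart $U_{a(i)}$ we define
\[ \Phi_i(t,y) := \zeta_{a(i)}(t,y) \, \varphi(t/r_i) \cos(y^1/r_i), \]
and we extend this function by zero. It takes its maximal value $1$ at all points of the $i$-th layer.

To raise these points individually, we use a function
\[ \chi(v) = \int_{\R^{n-1}} e^{\mathrm i v \cdot \xi} \, \widehat\chi(\xi) \diff \xi, \]
where $\widehat \chi \in C^\infty_c(\R^{n-1} \setminus \{0\})$ is even and nonnegative with integral $1$. Thus $\chi$ is real and $|\chi| \leq \chi(0) = 1$. For $j \in I_i$ let $|\xi|_j^2 := h^{kl}(y_j) \xi_k \xi_l$ and
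\begin{align*}
\Xi_j(s,v) &:= \int_{\R^{n-1}} e^{\mathrm i J v \cdot \xi - J(s-1)|\xi|_j} \, \widehat\chi(\xi) \diff \xi, \\
\Psi_j(t,y) &:= \zeta_{a(i)}(t,y) \, \frac{t}{r_i} \, \Xi_j\Big( \frac{t}{r_i}, \frac{y - y_j}{r_i} \Big).
\end{align*}
Then $\Psi_j(r_i,y) = \zeta_{a(i)}(r_i,y) \chi(J(y-y_j)/r_i)$. In particular,
\begin{equation}
\label{Psi peak}
\Psi_j(x_j) = 1 \qquad \text{ and } \qquad |\Psi_j(r_i,\cdot)| \leq 1.
\end{equation}
The points $J y_j/r_i$, $j \in I_i$, are $1$-separated in $\R^{n-1}$. If $y \in U_{a(i)}$ and $(r_i,y) \notin B(x_j,\beta/2)$, then $J|y - y_j|/r_i \geq \beta_0/C$. By a dilation of $\chi$ we can make $\sup_v |v|^n |\chi(v)|$ as small as we like. We can therefore fix $\chi$, independently of $J$, $\theta$ and $r_0$, so that
\begin{equation}
\label{Psi tails}
\sum_{j \in I_i, \ (r_i,y) \notin B(x_j,\beta/2)} |\Psi_j(r_i,y)| \leq \frac{1}{10} \qquad \text{ for all } i \geq 1, \ y \in Y.
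\end{equation}

\begin{lemma}
\label{lemma blocks}
There is a constant $C_1 \geq 1$ such that, for all large $J$ and with $E := e^{C_1 J}$,
\begin{equation}
\label{Psi bounds}
\sum_{j \in I_i} |\Psi_j| \leq E \varphi(t/r_i), \qquad \sum_{j \in I_i} |r_i \partial_t \Psi_j| \leq E,
\end{equation}
and
\begin{equation}
\label{error bound}
\sum_{i \geq 1} |L \Phi_i| + \sum_{j \in I} |L \Psi_j| \leq E \, r_0^{1/2} \rho^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
On the support of $\widehat\chi$ we have $C^{-1} \leq |\xi|_j \leq C$. Integrating by parts up to $n+1$ times in $\xi$, we obtain for large $J$
\begin{equation}
\label{Xi bound}
|\nabla^k \Xi_j(s,v)| \leq e^{CJ} e^{-s} (1 + |v|)^{-n-1}, \qquad s \geq 0, \quad 0 \leq k \leq n.
\end{equation}
Write $s = t/r_i$ and $v_j = (y - y_j)/r_i$. Since $\sum_{j \in I_i} (1 + |v_j|)^{-n} \leq C J^{n-2}$, this proves \eqref{Psi bounds}.

In the chart $U_{a(i)}$, the operator $\cP$ differs from $(\partial_t^2 + h^{kl}(y_j) \partial_k \partial_l)^m$ by terms of order $n$ with coefficients $O(t + |y - y_j|)$ and by terms of lower order with bounded coefficients. The function $\Xi_j$ is harmonic for $\partial_s^2 + h^{kl}(y_j) \partial_k \partial_l$, so $s \, \Xi_j$ is biharmonic. As $m \geq 2$, it is annihilated by the constant coefficient operator. Hence \eqref{Xi bound} gives
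\[ |\cP \Psi_j| \leq e^{CJ} r_i^{1-n} (1+s)^2 e^{-s} (1 + |v_j|)^{-n}. \]
Similarly, by \eqref{eikonal}, the top order part of $\cP$ acts on functions of $(t,y^1)$ as $(\partial_t^2 + \partial_1^2)^m$, up to coefficients which are $O(t)$. Since $\varphi(t/r_i) \cos(y^1/r_i)$ is biharmonic in $(t,y^1)$,
\[ |\cP \Phi_i| \leq C r_i^{1-n} (1+s)^2 e^{-s}. \]
We multiply these bounds by $t^n$ and use $t^n r_i^{1-n} = r_i^{1/2} t^{1/2} s^{n - 1/2}$. The sum of $s^{n-1/2}(1+s)^2 e^{-s}$ over $s = t/r_i$, $i \geq 1$, is bounded uniformly in $t$ and $\theta \leq \frac13$. This proves \eqref{error bound}.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Proposition \ref{proposition peaks}]
\textit{Step 1. Proof of (a).}
We set
\[ \eps := \frac{1}{720 E^2}, \qquad \theta := \eps^3. \]
Then $\ln(1/\theta) \leq CJ$, so the upper bound in Lemma \ref{lemma partition} is at most $C J^{3-n}$. Since $n \geq 4$, this is less than $\delta$ for large $J$, and (a) follows. We take $J$ so large that also $\beta, \eps < \delta$ and $10 \sqrt\eps < \beta/2$.

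\textit{Step 2. Definition of $\Theta_c$.}
For $c \in [1,3]^I$ let
\[ \widetilde\Theta_c := \sum_{i \geq 1} \Phi_i + \eps \sum_{j \in I} c_j \Psi_j - 1 - 2\eps, \qquad \Theta_c := \widetilde\Theta_c - T(L \widetilde\Theta_c). \]
By \eqref{Xi bound} the series converge in $C^n_{\mathrm{loc}}(M)$, and by \eqref{varphi} and \eqref{Psi bounds} their sums are bounded uniformly in $c$. Since $L1 = 0$, estimate \eqref{error bound} and Proposition \ref{proposition kernel}(a) show that $L\Theta_c = 0$ and
\begin{equation}
\label{correction}
|\Theta_c - \widetilde\Theta_c| \leq C E r_0^{1/2}.
\end{equation}
By interior estimates, $\Theta_c$ is smooth and $|\Theta_c| + |\nabla \Theta_c|_{g_+}$ is bounded uniformly in $c$. Continuity in $c$ follows from dominated convergence and this gradient bound.

\textit{Step 3. Reduction to one layer.}
Let $x = (t,y)$ with $0 < t \leq t_*$. Choose $i \geq 1$ minimizing $|\ln(t/r_i)|$, and put
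\[ s := t/r_i, \qquad \psi := \sum_{j \in I_i} c_j \Psi_j. \]
By \eqref{varphi} and \eqref{Psi bounds}, the layers other than the $i$-th contribute to $\widetilde\Theta_c(x)$ at most
\[ (1 + 3\eps E) \sum_{k \neq i} \varphi(t/r_k) \leq C \theta^{1/2} = C \eps^{3/2} \]
in absolute value. We now fix $J$ so large that this is at most $\eps/20$. We then fix $r_0 < \delta$ so small that the right side of \eqref{correction} is at most $\eps/20$. Thus
\begin{equation}
\label{one layer}
\big| \Theta_c(x) - \big( \Phi_i(x) + \eps \psi(x) - 1 - 2\eps \big) \big| \leq \frac{\eps}{10}.
\end{equation}
On $\{\rho > t_*\}$ we have $\widetilde\Theta_c = -1 - 2\eps$, and hence $\Theta_c \leq -1$.

\textit{Step 4. The maxima of $\Theta_c$.}
For $j \in I_i$ we have $\Phi_i(x_j) = 1$, and $\psi(x_j) \geq c_j - \frac{3}{10}$ by \eqref{Psi peak} and \eqref{Psi tails}. So \eqref{one layer} gives the lower bound in \eqref{Theta heights}.

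For the upper bounds, let $x$ be as in Step 3 and put $\varsigma := \min\{1, |s-1|\}$. By \eqref{Psi bounds} and the choice of $\eps$,
\[ \eps |\psi(t,y) - \psi(r_i,y)| \leq 6 \eps E \varsigma \leq \frac{\varsigma^2}{8} + 72 \eps^2 E^2 = \frac{\varsigma^2}{8} + \frac{\eps}{10}. \]
Since $\Phi_i(x) \leq 1 - \varsigma^2/4$ by \eqref{varphi}, we deduce from \eqref{one layer} that
\begin{equation}
\label{upper bound}
\Theta_c(x) \leq -\frac{\varsigma^2}{8} + \eps \Big( \psi(r_i,y) - \frac95 \Big).
\end{equation}

Suppose that $\Theta_c(x) > -\eps$. Then $\psi(r_i,y) > \frac45$. By \eqref{Psi tails}, the point $(r_i,y)$ must lie in $B(x_j,\beta/2)$ for some $j \in I_i$, which is unique by separation. By \eqref{Psi peak} and \eqref{Psi tails}, $\psi(r_i,y) \leq c_j + \frac{3}{10}$. Thus \eqref{upper bound} becomes
\[ -\eps < \Theta_c(x) \leq -\frac{\varsigma^2}{8} + \eps \Big( c_j - \frac32 \Big). \]
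In particular $\varsigma^2 \leq 20 \eps$. Therefore
\[ d_+(x, (r_i,y)) \leq |\ln s| \leq 2 \varsigma \leq 10 \sqrt\eps < \beta/2, \]
and $x \in B_j$.

We have shown that every point with $\Theta_c(x) > -\eps$ lies in some $B_j$ and satisfies $\Theta_c(x) \leq \eps(c_j - \frac32)$ for this $j$. This proves \eqref{Theta outside}. Since the balls are disjoint and $\eps(c_j - \frac32) > -\eps$, it also proves the upper bound in \eqref{Theta heights}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdRoSt} Adimurthi, F. Robert, M. Struwe, \emph{Concentration phenomena for Liouville's equation in dimension four}. J. Eur. Math. Soc. 8 (2006), 171--180.

\bibitem{AnChFr} L. Andersson, P. T. Chru\'sciel, H. Friedrich, \emph{On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations}. Comm. Math. Phys. 149 (1992), 587--612.

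\bibitem{AvMc} P. Aviles, R. C. McOwen, \emph{Complete conformal metrics with negative scalar curvature in compact Riemannian manifolds}. Duke Math. J. 56 (1988), 395--398.

\bibitem{Bieberbach} L. Bieberbach, \emph{$\Delta u = e^u$ und die automorphen Funktionen}. Math. Ann. 77 (1916), 173--212.

\bibitem{Branson} T. P. Branson, \emph{Sharp inequalities, the functional determinant, and the complementary series}. Trans. Amer. Math. Soc. 347 (1995), 3671--3742.

\bibitem{Brendle} S. Brendle, \emph{Global existence and convergence for a higher order flow in conformal geometry}. Ann. of Math. 158 (2003), 323--343.

\bibitem{ChCh} S.-Y. A. Chang, W. Chen, \emph{A note on a class of higher order conformally covariant equations}. Discrete Contin. Dynam. Systems 7 (2001), 275--281.

\bibitem{ChYa} S.-Y. A. Chang, P. C. Yang, \emph{Extremal metrics of zeta function determinants on 4-manifolds}. Ann. of Math. 142 (1995), 171--212.

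\bibitem{DiLaSc} J. I. D\'iaz, M. Lazzo, P. G. Schmidt, \emph{Large radial solutions of a polyharmonic equation with superlinear growth}. Electron. J. Differ. Equ. Conf. 16 (2007), 103--128.

\bibitem{DjMa} Z. Djadli, A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}. Ann. of Math. 168 (2008), 813--858.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason, G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}. J. London Math. Soc. 46 (1992), 557--565.

\bibitem{GrZw} C. R. Graham, M. Zworski, \emph{Scattering matrix in conformal geometry}. Invent. Math. 152 (2003), 89--118.

\bibitem{GrOuRe} H.-C. Grunau, M. Ould Ahmedou, W. Reichel, \emph{The Paneitz equation in hyperbolic space}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 847--864.

\bibitem{HuPePr} E. Humbert, R. Petrides, B. Premoselli, \emph{Extremising eigenvalues of the GJMS operators in a fixed conformal class}. Preprint, arXiv:2505.08280.

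\bibitem{HyIuMa} A. Hyder, S. Iula, L. Martinazzi, \emph{Large blow-up sets for the prescribed $Q$-curvature equation in the Euclidean space}. Commun. Contemp. Math. 20 (2018), 1750026.

\bibitem{KoLa} T. K\"onig, P. Laurain, \emph{Constant $Q$-curvature metrics with a singularity}. arXiv preprint (2021).

\bibitem{LeLe} J. Le Rousseau, G. Lebeau, \emph{On Carleman estimates for elliptic and parabolic operators. Applications to unique continuation and control of parabolic equations}. ESAIM Control Optim. Calc. Var. 18 (2012), 712--747.

\bibitem{Li} G. Li, \emph{Constant $Q$-curvature metrics near the hyperbolic metric}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 591--614; arXiv:1205.6355.

\bibitem{LiLuWa} J. Li, G. Lu, J. Wang, \emph{The method of moving spheres on the hyperbolic space and the classification of solutions and the prescribed $Q$-curvature problem}. arXiv:2310.13811.

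\bibitem{LoNi} C. Loewner, L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}. In: Contributions to analysis, Academic Press, New York, 1974, 245--272.

\bibitem{Ndiaye} C. B. Ndiaye, \emph{Constant $Q$-curvature metrics in arbitrary dimension}. J. Funct. Anal. 251 (2007), 1--58.

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, 1993.

\bibitem{WeYe} J. Wei, D. Ye, \emph{Nonradial solutions for a conformally invariant fourth order equation in $\mathbb R^4$}. Calc. Var. Partial Differential Equations 32 (2008), 373--386.

\end{thebibliography}

\end{document}
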